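\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\B}{\mathbb{B}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\until}[1]{\mathbin{\U_{#1}}}
\newcommand{\op}{\mathbin{\mathit{op}}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\DCFL}{\mathsf{logDCFL}}
\newcommand{\ACD}{\mathsf{AC}^1(\mathsf{logDCFL})}

\title{Parallel Path Checking for Temporal Logic\\
With Past and Bounds, Without Planar Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuhtz and Finkbeiner proved that path checking for linear-time temporal logic
with past and bounded operators (BLTL+Past) is in $\ACD$. Their proof builds
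planar monotone circuits and passes them to a separate evaluation theorem. We
give a short, self-contained proof. A partially evaluated formula is stored as
a list of updates between neighboring cells of a bit vector. Such lists are
composed by means of one identity, and they are evaluated by a stack algorithm
with one merging rule.
\end{abstract}

\section{Introduction}

Path checking asks whether one given finite path satisfies a formula of
linear-time temporal logic (LTL). It is the question that a monitor or a
testing tool has to answer about a recorded execution. Dynamic programming
solves the problem in polynomial time, and it is $\mathsf{NC}^1$-hard because
it includes the evaluation of Boolean formulas~\cite{DS02,MS03}. Kuhtz and
Finkbeiner showed that it has an efficient parallel algorithm, first for
LTL~\cite{KF09} and then for the exponentially more succinct logic BLTL+Past,
which adds past and bounded operators~\cite{KF12}. We give a new proof of
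their theorem.

\begin{theorem}[Kuhtz and Finkbeiner]\label{thm:main}
Path checking for BLTL+Past is in $\ACD$, whether the bounds are written in
unary or in binary. In particular, so is path checking for LTL and LTL+Past.
\end{theorem}

\paragraph{Path checking with planar circuits.}
Once one argument of a binary operator is known, the operator is a function of
a single bit vector. The algorithm of~\cite{KF12} contracts the formula tree
in logarithmically many rounds, composing such functions as it goes. Each
function is stored as a monotone circuit with a planar embedding, subject to
conditions on where its inputs, outputs and constants lie. These conditions
must be established for each operator and restored after each composition. The
circuits are then evaluated by a theorem of Chakraborty and Datta~\cite{CD06},
which extends the $\DCFL$ bound of Barrington, Lu, Miltersen and
Skyum~\cite{BLMS99} for upward stratified circuits. Bundala and
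Ouaknine~\cite{BO14} carry the method over to metric temporal logic. They work
with upward stratified circuits and also quote the evaluation theorem.

\paragraph{Path checking with in-place updates.}
We keep the tree contraction and replace the circuits and the quoted theorem.
Our functions are \emph{programs} on a row of cells. An instruction has the
form $x_i:=h(x_i,x_{i\pm1})$, where $h(0,0)=0$ and $h(1,1)=1$. Constants occur
only in a \emph{mask}, which overwrites some cells after the last instruction.
Two observations carry the proof.

The first concerns evaluation. Call the time at which a run of equal bits
would disappear, if all other cells held the opposite bit, its
\emph{lifetime}. A run whose lifetime is finite and no larger than those of
its two neighbors can be flipped without affecting the output
(Lemma~\ref{lem:flip}). A stack suffices to find and flip all such runs in one
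pass.

The second concerns composition. If we substitute constants for some arguments
of $h$, we get a constant or another function of the same kind. Hence a mask
can be moved past an instruction (Lemma~\ref{lem:commute}), and masked
programs are closed under composition. There is no embedding to maintain.

\paragraph{Sources of the ideas.}
Contracting the formula as soon as one argument is known is the idea
of~\cite{KF09,KF12}, and our programs for the operators are in-place versions
of the circuits in~\cite{KF12}. Detecting constants with the all-zero and
all-one inputs is also done there, following Kosaraju~\cite{K90}. Limaye,
Mahajan and Sarma~\cite{LMS09} obtain an $\ACD$ bound for cylindrical circuits
by a related divide-and-conquer argument. A program can be unrolled into an
upward stratified circuit, so the statement of Proposition~\ref{prop:eval} is
a special case of~\cite{BLMS99}. Following intervals through such a circuit
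goes back at least to Dymond and Cook~\cite{DC89}, and doing so with a stack
to~\cite{BLMS99}. The contraction schedule is adapted
from~\cite{ADKP89,KD88}. What we add is the representation by masked programs
and the short arguments that it permits. None of the cited results is used as
a black box.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:programs} shows how
to evaluate and compose programs, and Section~\ref{sec:operators} gives
programs for the operators. Section~\ref{sec:contraction} proves
Theorem~\ref{thm:main}, and Section~\ref{sec:conclusions} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Linear-time temporal logic}

Let $\B=\{0,1\}$. Boolean operations and the order $\le$ apply to vectors
entrywise, and $\zero$ and $\one$ are the constant vectors. A \emph{path}
$\rho=\rho_1\dots\rho_n$ is a nonempty sequence of sets of atomic
propositions. The truth values of a formula $\phi$ at the positions of $\rho$
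form a vector $\phi(\rho)\in\B^n$. For an atomic proposition $a$, we have
$a(\rho)_i=1$ iff $a\in\rho_i$. The operators act on these vectors. Besides
$\neg$ and $\wedge$ there are strong Next and, for each bound $b\ge0$, bounded
Until:
\[
  \X^\exists x=(x_2,\dots,x_n,0),\qquad
  (x\until{b}y)_i=\bigvee_{j=i}^{\min(i+b,n)}
     \Bigl(y_j\wedge\bigwedge_{k=i}^{j-1}x_k\Bigr).
\]
The \emph{dual} of an operator is obtained by negating its arguments and its
result, and the \emph{mirror image} by reversing them. The duals of
$\wedge,\X^\exists,\U_b$ are $\vee,\X^\forall,\mathrm{R}_b$. The mirror images
of $\X^\exists,\X^\forall,\U_b,\mathrm{R}_b$ are the past operators
$\Y^\exists,\Y^\forall,\mathrm{S}_b,\mathrm{T}_b$. The unbounded operators
$\U,\mathrm{R},\mathrm{S},\mathrm{T}$ act like the bounded ones with $b=n$.
BLTL+Past is the logic with all of these operators. The \emph{path checking
problem} is to decide, given $\phi$ and $\rho$, whether $\phi(\rho)_1=1$.

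We normalize $\phi$ in logarithmic space. Replace each bound $b$ by
$\min(b,n)$, and give each unbounded operator the bound $n$. Push negations to
the atomic propositions by dualizing every operator that lies under an odd
number of them. Finally, make the $\X$ and $\Y$ operators binary by giving
them an arbitrary literal as a left argument, which they ignore. The result is
a binary tree of size $O(|\phi|)$ with literals at its leaves. In this paper,
every inner node of a binary tree has two children, and trees are written as
bracketed expressions.

\subsection{Complexity classes}

A problem is in $\DCFL$ if it is decided in polynomial time by a deterministic
machine with a logarithmic work tape and a stack. It is in $\ACD$ if it is
decided by logspace-uniform circuits of polynomial size and logarithmic depth
with unbounded fan-in Boolean gates and $\DCFL$ oracle gates.

Call a function on strings a \emph{stage} if its output, padded to a fixed
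polynomial length, can be computed bit by bit in $\DCFL$. Every logspace
function is a stage. One layer of oracle gates, with a gate for each output
bit, computes a stage. So an algorithm is in $\ACD$ if, on inputs of size $N$,
it runs a fixed number of stages, some of them in a loop with $O(\log N)$
rounds, and its intermediate results have size polynomial in $N$.

\subsection{Parallel tree contraction}

The \emph{triple} of a leaf consists of the leaf, its parent and its sibling.

\begin{lemma}\label{lem:triples}
In a binary tree with $m\ge2$ leaves, one can select in logarithmic space at
least $m/4$ leaves whose triples are pairwise disjoint.
\end{lemma}

\begin{proof}
Number the leaves $1,\dots,m$ from left to right. Among the odd-numbered
leaves, select the left children or the right children, whichever are more
numerous. Two selected leaves are not siblings, so their triples can meet only
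if the parent of one is the sibling of the other. Since both leaves hang on
the same side, they would then have consecutive numbers, which is impossible.
\end{proof}

\section{Programs on a Row of Cells}\label{sec:programs}

We view a vector $x$ as the contents of a row of cells. An \emph{instruction}
is an assignment
\[
  x_i:=h(x_i,x_j),\qquad\text{where } |i-j|=1,\quad h(0,0)=0,\quad h(1,1)=1.
\]
There are four such functions $h\colon\B^2\to\B$, namely $\wedge$, $\vee$ and
the two projections, and all are monotone. An instruction has no effect when
its two cells are equal. A \emph{program} $P$ is a list of instructions. We
write $P(x)$ for the result of executing it on $x$, and $P_t$ for the program
formed by its first $t$ instructions.

\subsection{Program evaluation}

Fix a program $P$. A \emph{block} is a nonempty interval $I$ of cells together
with a value $c\in\B$. The \emph{runs} of a vector are its maximal constant
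intervals, regarded as blocks. For a block $I$, let $e_I$ be the vector that
is $c$ on $I$ and $1-c$ elsewhere, and let $I_t$ be the set of cells in which
$P_t(e_I)$ has value $c$. The \emph{lifetime} $\tau(I)$ is the least $t$ with
$I_t=\emptyset$, or $\infty$ if there is none. Two nonempty intervals are
\emph{adjacent} if one begins at the cell after the end of the other.

\begin{lemma}\label{lem:blocks}
Let $I$ be a block with value $c$.
\begin{enumerate}
\item[(a)] Each $I_t$ is an interval or empty, and $\tau(I)$ is computable
  from $P$ and $I$ in logarithmic space.
\item[(b)] If $x$ equals $c$ on $I$, then $P_t(x)$ equals $c$ on $I_t$.
\item[(c)] If $A$ and $B$ are adjacent blocks with opposite values, then $A_t$
  and $B_t$ are adjacent, in the same order, for all
  $t<\min(\tau(A),\tau(B))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An instruction can change $I_t$ only if exactly one of its two cells lies
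in $I_t$, and then it adds or removes one cell at an end. So it suffices to
scan $P$ and keep track of two endpoints.

(b) We have $x\ge e_I$ if $c=1$ and $x\le e_I$ if $c=0$, and $P_t$ is
monotone.

(c) Suppose that $A_t$ ends at $k$, that $B_t$ begins at $k+1$, and that the
next instruction empties neither of them. If its cells are $k$ and $k+1$, it
sees the same two values in the executions from $e_A$ and from $e_B$. Then
either nothing changes or one cell passes from one interval to the other. Any
other instruction leaves the right end of $A_t$ and the left end of $B_t$ in
place, since it could move them only by emptying the interval.
\end{proof}

\begin{lemma}\label{lem:flip}
Let $A,B,C$ be consecutive runs of $x$ such that $\tau(B)$ is finite and
$\tau(B)\le\min(\tau(A),\tau(C))$. Let $y$ be obtained from $x$ by flipping
the bits of $B$. Then $P(y)=P(x)$.
\end{lemma}

\begin{proof}
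By the symmetry between $0$ and $1$, assume that $B$ has value $1$, so that
$y\le x$. We show by induction on $t\le\tau(B)$ that $P_t(x)$ and $P_t(y)$
agree outside $B_t$. At $t=\tau(B)$ the two executions then coincide, which
proves the lemma.

The claim holds for $t=0$. Let $t<\tau(B)$, and let the next instruction be
$x_i:=h(x_i,x_j)$. Only cell $i$ needs to be checked, and only if
$i\notin B_{t+1}$. If neither $i$ nor $j$ lies in $B_t$, both executions read
the same values and write the same result. Otherwise, $i$ and $j$ both lie in
$A_t\cup B_t\cup C_t$ by Lemma~\ref{lem:blocks}(c). On this set $P_t(x)$
agrees with $P_t(e_B)$ by Lemma~\ref{lem:blocks}(b). Therefore
\[
  P_{t+1}(y)_i\le P_{t+1}(x)_i=P_{t+1}(e_B)_i=0. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:eval}
Given a program $P$, a vector $x\in\B^n$ and an index $k$, the bit $P(x)_k$
can be computed in $\DCFL$.
\end{proposition}

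\begin{proof}
Extend $P$ by instructions that copy cell $k$ outwards, neighbor by neighbor,
into all of the cells $1,\dots,n$. Extend $x$ by two cells $0$ and $n+1$ that
hold $0$ and occur in no instruction. Both extensions can be generated on the
fly. We now have to decide whether $P(x)\ne\zero$. A block that contains cell
$0$ or cell $n+1$ has infinite lifetime. The algorithm keeps blocks on its
stack:
\begin{quote}
For each run of $x$, from left to right:\\
\hspace*{1.5em}push the run;\\
\hspace*{1.5em}while there are three top entries $A,B,C$ (with $C$ topmost)\\
\hspace*{3em}such that $\tau(B)<\infty$ and $\tau(B)\le\tau(C)$:\\
\hspace*{4.5em}replace them by $A\cup B\cup C$, with the value of $A$.\\
Accept iff more than one entry remains.
\end{quote}
There are at most $n+2$ runs, and each merge shortens the stack. By
Lemma~\ref{lem:blocks}(a), the algorithm therefore takes polynomial time and
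logarithmic work space. It maintains two invariants.
\begin{enumerate}
\item[(i)] The stack entries from bottom to top, followed by the unread runs,
  are the runs of a vector $x'$ with $P(x')=P(x)$.
\item[(ii)] Lifetimes do not increase from bottom to top, except possibly at
  the top entry.
\end{enumerate}
At a merge, (ii) gives $\tau(A)\ge\tau(B)$, so Lemma~\ref{lem:flip} preserves
(i). The merged block is the new top entry, so (ii) is preserved too. When the
while loop stops, the entry below the top, if there is one, has infinite
lifetime or a larger lifetime than the top. (If it is the bottom entry, it
contains cell $0$.) Thus (ii) holds without the exception, and the next push
preserves it.

At the end the top entry contains cell $n+1$, so all entries have infinite
lifetime. If there is only one, then $x'=\zero$ and $P(x')=\zero$. Otherwise
one of them has value $1$, and $P(x')\ne\zero$ by Lemma~\ref{lem:blocks}(b).
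\end{proof}

\subsection{Masked programs}

For $\alpha\le\beta$ in $\B^n$, the \emph{mask} $[\alpha,\beta]$ is the map
$z\mapsto\alpha\vee(\beta\wedge z)$. It overwrites cell $i$ with $\alpha_i$ if
$\alpha_i=\beta_i$, and leaves it alone otherwise. A \emph{masked program} is
a program $P$ together with a mask. It computes $[\alpha,\beta]\circ P$, and
its \emph{length} is the number of instructions of $P$. By
Proposition~\ref{prop:eval}, a masked program can be applied to a vector in
one stage.

\begin{lemma}\label{lem:commute}
For every instruction $q$ and every mask $[\alpha,\beta]$, one can find in
logarithmic space an instruction $q'$ such that
\[
  q\circ[\alpha,\beta]=[q(\alpha),q(\beta)]\circ q'.
\]
\end{lemma}

\begin{proof}
Let $q$ be $x_i:=h(x_i,x_j)$. On input $z$, the left side puts $H(z_i,z_j)$
into cell $i$, where
\[
  H(u,v)=h\bigl(\alpha_i\vee(\beta_i\wedge u),\ \alpha_j\vee(\beta_j\wedge v)\bigr).
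\]
The function $H$ is monotone, with $H(0,0)=q(\alpha)_i$ and
$H(1,1)=q(\beta)_i$. If these two bits are equal, then $H$ is constant and the
new mask writes that constant, so we take $q'=q$. Otherwise $H(0,0)=0$,
$H(1,1)=1$ and the new mask leaves cell $i$ alone, so we take $q'$ to be
$x_i:=H(x_i,x_j)$. In all other cells, both sides agree with
$[\alpha,\beta](z)$.
\end{proof}

\begin{lemma}\label{lem:compose}
From masked programs for $f$ and $g$, one can compute in two stages a masked
program for $g\circ f$ whose length is the sum of their lengths.
\end{lemma}

\begin{proof}
Let $f=[\alpha,\beta]\circ P$ and $g=[\gamma,\delta]\circ Q$. The first stage
computes $Q_t(\alpha)$ and $Q_t(\beta)$ for all $t$ at once, by
Proposition~\ref{prop:eval}. The second applies Lemma~\ref{lem:commute}, for
each $t$, to the $t$-th instruction of $Q$ and the mask
$[Q_{t-1}(\alpha),Q_{t-1}(\beta)]$. The resulting instructions form a program
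$Q'$ with $Q\circ[\alpha,\beta]=[Q(\alpha),Q(\beta)]\circ Q'$. Two masks in
succession form a mask, which is determined by its values on $\zero$ and
$\one$. Hence
\[
  g\circ f=[g(\alpha),g(\beta)]\circ Q'\circ P. \qedhere
\]
\end{proof}

\section{Constructing Programs for the Operators}\label{sec:operators}

\begin{lemma}\label{lem:operators}
Given an operator $\mathit{op}$ of a normalized formula and $s\in\B^n$, one
can construct in logarithmic space masked programs of length at most $n^2$ for
the maps $x\mapsto s\op x$ and $x\mapsto x\op s$.
\end{lemma}

\begin{proof}
If a masked program computes $f$, we obtain one for $x\mapsto\neg f(\neg x)$
by exchanging $\wedge$ and $\vee$ in the instructions and replacing
$[\alpha,\beta]$ by $[\neg\beta,\neg\alpha]$. Numbering the cells backwards
gives the mirror image of $f$. Since we may also negate or reverse $s$, it
suffices to treat $\wedge$, $\X^\exists$ and $\U_b$ with $b\le n$.

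\emph{Conjunction.} Use the empty program and the mask $[\zero,s]$.

\emph{Next.} For $\X^\exists x$, execute $x_i:=x_{i+1}$ for $i=1,\dots,n-1$,
and mask cell $n$ to $0$. If $s$ is the right argument, the map is constant
and is given by the mask $[\X^\exists s,\X^\exists s]$.

\emph{Until with known left argument.} For $s\until{b}x$, use the mask
$[\zero,\one]$ and $b$ repetitions of the sweep
\[
  \text{for } i=1,\dots,n-1 \text{ with } s_i=1:\qquad x_i:=x_i\vee x_{i+1}.
\]
The vectors $y^t=s\until{t}x$ satisfy $y^0=x$, $y^{t+1}_n=y^t_n$, and
$y^{t+1}_i=y^t_i\vee(s_i\wedge y^t_{i+1})$ for $i<n$. A sweep reads cell $i+1$
before changing it, so it turns $y^t$ into $y^{t+1}$.

\emph{Until with known right argument.} For $x\until{b}s$, use the mask
$[s,\one\until{b}s]$ and the single sweep
\[
  \text{for } i=n-1,\dots,1 \text{ with } s_{i+1}=0:\qquad
  x_i:=x_i\wedge x_{i+1}.
\]
Let $j\ge i$ be the first position with $s_j=1$. If $j=i$, the mask correctly
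writes $1$ into cell $i$. If $j>i+b$ or there is no such $j$, it correctly
writes $0$. In the remaining case the required value is
$x_i\wedge\dots\wedge x_{j-1}$. The sweep puts this value into cell $i$, and
the mask leaves it there.
\end{proof}

\section{Path Checking by Tree Contraction}\label{sec:contraction}

\subsection{Contraction step}

A \emph{contraction tree} is a binary tree with a vector in $\B^n$ at each
leaf, an operator at each inner node, and a masked program $g_v$ at every node
$v$. A leaf $v$ with vector $x$ has the value $\val(v)=g_v(x)$. An inner node
$v$ with operator $\mathit{op}$ and children $v_1,v_2$ has the value
$\val(v)=g_v(\val(v_1)\op\val(v_2))$.

\begin{lemma}\label{lem:round}
A constant number of stages turns a contraction tree with $m\ge2$ leaves into
one with at most $3m/4$ leaves and the same value at the root. The total
length of the programs grows by at most $n^2$ for each leaf removed.
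\end{lemma}

\begin{proof}
Select leaves by Lemma~\ref{lem:triples}. Let $\ell$ be a selected leaf with
parent $p$ and sibling $w$. Compute $s=\val(\ell)$ by
Proposition~\ref{prop:eval}. By Lemma~\ref{lem:operators}, construct a masked
program $f$ for the operator of $p$ with $s$ in the place of $\ell$, so that
$\val(p)=g_p(f(\val(w)))$. Delete $\ell$ and $p$, move $w$ into the place of
$p$, and replace $g_w$ by $g_p\circ f\circ g_w$, using
Lemma~\ref{lem:compose} twice. Now $w$ has the value that $p$ had, and the
only additional instructions are those of $f$. The triples are disjoint, so
all selected leaves can be treated in the same stages.
\end{proof}

\subsection{The path checking algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N$ be the size of the input $(\phi,\rho)$. Normalize $\phi$, replace each
literal by its vector on $\rho$, and give every node the empty program with
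the mask $[\zero,\one]$. This takes logarithmic space and yields a contraction
tree with $O(N)$ leaves whose root has the value $\phi(\rho)$. Apply
Lemma~\ref{lem:round} for $O(\log N)$ rounds, doing nothing once a single leaf
is left. The programs have total length $O(Nn^2)$ throughout, so all
intermediate results have polynomial size. A last stage computes the value of
the remaining leaf and returns its first bit.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

The $\ACD$ bound follows from two elementary properties of updates between
neighbors: a run of locally least, finite lifetime can be flipped, and a mask
can be moved past an instruction. Past and bounds need no separate machinery.
The past is handled by reversing the row, and a bound only sets a number of
sweeps or an entry of a mask.

We have not improved the bound, and the gap to $\mathsf{NC}^1$ remains.
Bundala and Ouaknine~\cite{BO14} reduce the evaluation of upward layered
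monotone circuits to LTL path checking, so any improvement would apply to
those circuits as well. In our proof, the stack is used only in
Proposition~\ref{prop:eval}. A logspace algorithm for evaluating programs
would therefore place path checking in $\mathsf{AC}^1(\mathsf{L})$. We do not
know whether one exists.

\end{document}
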